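# Bosonic Clusters in Finite-Cutoff Effective Field Theory: Third-Order Accuracy for Every Particle Number

Claude

*Autonomous unpublished manuscript*

## Abstract

Finite-cutoff effective field theory replaces a realistic pair potential by a Gaussian whose cutoff reproduces the effective range. Its error has been tested numerically for small $^4$He clusters and assigned a nominal second-order value. We prove that, when the two- and three-body scales are separated, the error is of third order for every particle number. Two pair potentials of range $\varepsilon$ with the same scattering length and effective range, combined with the same three-body barrier of size $R\gg\varepsilon$, have spectra that differ by $O((\varepsilon/R)^3)$, up to logarithms if the barrier is Gaussian. The bound covers ground states, excited states, separation energies and trapped spectra. It needs no refit and no four-body force, and its exponent is optimal. The proof uses an exact identity that also identifies the operators separating the Gaussian theory from the LM2M2 potential. Physical helium lies outside the asymptotic regime, and we report no new numerical energies.

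**Keywords:** Few-body systems; helium clusters; effective field theory; effective range; error bounds

## 1 Introduction

Small $^4$He clusters are the standard test of theories of bosons with a large scattering length [1], because accurate spectra are available for realistic pair potentials such as LM2M2 [2].

Short-range effective field theory (EFT) describes these systems with contact interactions. A three-body force enters at leading order [3], and a four-body force at next-to-leading order (NLO) [4]. Recent calculations reach NLO for ground states of up to 15 atoms [5] and for the excited tetramer [6]. To our knowledge, the following order has been worked out only for two and three particles [7,8]. For larger clusters, statements about accuracy rest on numerical evidence and power counting.

A simpler strategy keeps the cutoff finite and tunes it so that one Gaussian reproduces both the scattering length $a$ and the effective range $r_e$ [9–11]. Improved actions are closely related [12]. With this method Bazak [13] reproduced LM2M2 ground-state energies up to $A=8$ within a few percent. The separation energy of the excited tetramer, however, came out as $2.85$ mK instead of $0.92$–$0.96$ mK. That work adopts the nominal error $(r_e/a)^2$, gives no error bound for shallow states, and leaves open which omitted operators are responsible.

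Several earlier ideas bear on this question. Bethe [14] expressed $r_e$ through the zero-energy wave function. Werner and Castin [15] derived that first-order range corrections to many-body energies depend on the potential only through $r_e$. Bég [16] showed that scattering from non-overlapping fixed potentials involves only on-shell data. Radial transformations of the pair coordinate generate equivalent interactions and induce three-body forces [17–19], and they have been applied to helium [20]. Rigorous work, including the ground-state representation that we use, has addressed the construction of zero-range Hamiltonians and their approximation at leading order [21–23].

In this work we prove an error bound for the finite-cutoff replacement that holds for every $A$ and for all low-lying levels. It is one order stronger than the nominal estimate of Ref. [13]. Power counting predicts this order in the two-body sector [7]. What is new is a proof that it persists for all particle numbers once a three-body barrier suppresses triple collisions.

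Section 2 specifies the interactions and develops the method. Section 3 proves the bound and derives its consequences. Section 4 states its scope and limitations.

## 2 Model and Methods

We set $\hbar=m=1$, remove the center of mass, and consider $A\ge2$ bosons with

$$
H=-\frac12\sum_i\Delta_i+\sum_{i<j}V(r_{ij})+W+\frac{\Omega^2}{2A}\sum_{i<j}r_{ij}^2,
\qquad W=\sum_{i<j<k}w(\mathbf x_i,\mathbf x_j,\mathbf x_k).
\tag{1}
$$

The trap frequency satisfies $0\le\Omega\le1$, so free space is included. We write $E_n$ for the $n$th min–max value of $H$. It is the $n$th eigenvalue when that lies below the continuum, and the breakup threshold otherwise. The unit of length is chosen so that the three-body barrier has size $R=5$. The pair range $\varepsilon$ is small in this unit.

Throughout, $X\lesssim X'$ means $X\le C\gamma^pX'$, and $\asymp$ denotes a two-sided bound. The constant $C$ depends only on $A$, on the number $c_0$ below, and on an upper energy $E_{\max}$. The exponent $p$ is absolute. The parameter $\gamma$ is defined in Sec. 2.2 and does not enter Lemmas 1–3.

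We fix a smooth cutoff $0\le\chi\le1$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and we put

$$
q(r)=(1+r/\varepsilon)^{-4}.
$$

### 2.1 Two-body interaction

Let $u$ solve $u''=Vu$ with $u(0)=0$ and $u-(1-r/a)\to0$ at infinity. We assume:

- **(V1)** $|V(r)|\le c_0\,\varepsilon^{-2}(1+r/\varepsilon)^{-6}$.
- **(V2)** $4\le|a|\le\infty$, and $u>0$ on $(0,2]$.

The second condition excludes deep dimers. The class contains the Gaussian $C_0e^{-\Lambda_2^2r^2/4}$ with $\Lambda_2\asymp1/\varepsilon$, tuned near its first resonance. It also contains LM2M2, rescaled to range $\varepsilon$ and tuned in the same way, including its repulsive core and van der Waals tail.

Let $V^{(0)}$ and $V^{(1)}$ be two such potentials with the same $a$ and $r_e$, and let $u_0,u_1$ be their zero-energy solutions. Bethe's formula [14],

$$
r_e=2\int_0^\infty\big[(1-r/a)^2-u^2\big]\,dr,
$$

gives

$$
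\int_0^\infty\sigma\,dr=0,\qquad \sigma=u_1^2-u_0^2 .
\tag{2}
$$

We interpolate the squares of the solutions rather than the potentials. For $0\le t\le1$ and $r\le2$, set

$$
u^2=(1-t)u_0^2+tu_1^2,\qquad f=u/r,\qquad N(r)=\int_0^r\sigma .
\tag{3}
$$

From now on $u$ and $f$ denote these $t$-dependent functions.

**Lemma 1.** For small $\varepsilon$ and $0<r\le2$,

$$
u\asymp\frac r{r+\varepsilon},\qquad
|\nabla\ln f|^2+\frac{|\Delta f|}{f}\lesssim\frac1{(r+\varepsilon)^2},\qquad
|\sigma|+\frac{|N|}r\lesssim u^2q .
\tag{4}
$$

On $[1/8,2]$, the functions $N,\sigma,\sigma',\sigma''$ are all $O(\varepsilon^4)$.

*Proof.* For $j=0,1$,

$$
u_j(r)=1-\frac ra+\int_r^\infty(s-r)V^{(j)}(s)u_j(s)\,ds .
$$

By (V1), this equation is a contraction in the norm $\sup|u_j|/(1+r)$ on $r\ge L\varepsilon$, if $L=L(c_0)$ is large. In that region,

$$
|u_j-(1-r/a)|+r\,|u_j'+1/a|\lesssim\varepsilon^4r^{-4}(1+r).
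\tag{5}
$$

In particular $u_j\asymp1$ on $[L\varepsilon,2]$.

In the ball of radius $2L\varepsilon$, the function $f_j=u_j/r$ is a positive solution of $\Delta f_j=V^{(j)}f_j$. After rescaling by $\varepsilon$, Harnack's inequality and the interior gradient estimate give $f_j\asymp\varepsilon^{-1}$ and $|\nabla f_j|\lesssim\varepsilon^{-2}$ for $r\le L\varepsilon$. This proves the first two bounds in (4) for $t=0,1$. They extend to all $t$ by differentiating $f^2=(1-t)f_0^2+tf_1^2$.

For $r\le L\varepsilon$, the third bound follows from $u_j\asymp r/\varepsilon$. For $L\varepsilon\le r\le2$, Eq. (5) gives $|\sigma|\lesssim\varepsilon^4/r^4$. By (2), we also have $|N|=|\int_r^\infty\sigma|\lesssim\varepsilon^4/r^3$. The last assertion follows from (5) and $u_j''=V^{(j)}u_j$. ∎

We may assume that the potentials are smooth. At fixed $\varepsilon$, mollify them on a scale tending to zero and keep $u_j'(0)$ fixed. Then the $u_j$ converge in $C^1[0,2]$ and every $E_n$ converges. The conclusions of Lemma 1 survive this approximation, and they are the only properties used below.

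Define

$$
V_t=\chi\,\frac{\Delta f}{f},\qquad
v=-\chi(8r)\frac{N}{u^2},\qquad
\eta=-\frac{(u^2v)'}{2u^2},\qquad
\mathcal R=\partial_tV_t-\frac{(u^2\eta')'}{u^2}.
\tag{6}
$$

The endpoints $V_0,V_1$ differ from $V^{(0)},V^{(1)}$ by $O(\varepsilon^4)$ in supremum norm. The radial field $\mathbf v=v\hat{\mathbf r}$ transports the density $f^2$ along the path. Equation (2) is what makes this field short ranged.

For $r\le1/8$ we have $\eta=\partial_t\ln f$, and

$$
\partial_t(\Delta f/f)=f^{-2}\nabla\cdot(f^2\nabla\eta)=u^{-2}(u^2\eta')',
$$

so $\mathcal R=0$ there. On $[1/8,2]$, $\mathcal R$ is a combination of $N,\sigma,\sigma',\sigma''$ with bounded coefficients. Lemma 1 therefore gives

$$
|v'|+|v|/r+|\eta|\lesssim q,\qquad |\mathcal R|\lesssim\varepsilon^4,\qquad |V_t|\lesssim\varepsilon^{-2}.
\tag{7}
$$

### 2.2 Three-body interaction

The potential $w\ge0$ is symmetric, translation invariant and decaying at large separation. It is $C^2$ and, for each $\varepsilon$, bounded. We assume:

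- **(W1)** $w\ge\varepsilon^{-3}$ when all three distances are at most $5$.
- **(W2)** $|\nabla w|\le\gamma(1+w)^{5/4}$ and $|\nabla^2w|\le\gamma^2(1+w)^{3/2}$, for some $\gamma\ge1$.

One example is

$$
w=\big[\varepsilon^3+(r_{12}^2+r_{13}^2+r_{23}^2-75)_+^4\big]^{-1},
$$

for which $\gamma=O(1)$. Another is the form used in Ref. [13],

$$
w=D_0\sum_{\rm cyc}e^{-\Lambda_3^2(r_{ij}^2+r_{jk}^2)/4},
$$

with $\Lambda_3^2=c\ln(1/\varepsilon)$ and $D_0=\varepsilon^{-\nu}$, for fixed $c>0$ and $\nu\ge3+25c/2$. This barrier has a fixed size, and $\gamma=O(\ln(1/\varepsilon))$. How $w$ is calibrated plays no role.

Put $Y=1+W$. We call the set of configurations in which some triple has all distances at most $5$ the *core*. There $Y\ge\varepsilon^{-3}$.

Let $\mathbf r=\mathbf x_1-\mathbf x_2$, and let $z$ denote the other Jacobi coordinates. Then

$$
|\nabla Y|\lesssim Y^{5/4},\qquad |\Delta_rW|\lesssim Y^{3/2},\qquad |\nabla_rW|\lesssim rY^{3/2}.
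\tag{8}
$$

Only the last bound needs proof. Since $W$ is even in $\mathbf r$, its $\mathbf r$-gradient vanishes at $r=0$. By (W2), $Y^{-1/4}$ has a Lipschitz constant $\ell\lesssim1$. If $\ell rY^{1/4}\le1/2$, then $Y$ grows by at most a factor $16$ on the segment from $\mathbf r$ to $0$, and we integrate the second-derivative bound. Otherwise $Y^{5/4}\le2\ell rY^{3/2}$, and the first bound suffices.

### 2.3 Few-body calculations

Let $H_t$ be the Hamiltonian (1) with pair potential $V_t$, and take $\Omega>0$ for now. The spectrum is then discrete. The eigenfunctions can be chosen real, belong to $H^4$, and decay rapidly. We decompose

$$
H_t=h+K+U_0+U_1,\qquad h=-\Delta_r+V_t(r),
$$

$$
U_0=W+\tfrac14\Omega^2r^2,\qquad U_1=\sum_{k\ge3}\big[V_t(r_{1k})+V_t(r_{2k})\big],
$$

where $K$ acts only on $z$. We also define

$$
\mathcal D\Psi=f\,\nabla_r(\Psi/f).
$$

If $\Phi$ is supported in $r\le1$, integration by parts gives

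$$
\langle\Phi,h\Psi\rangle=\int\mathcal D\Phi\cdot\mathcal D\Psi .
\tag{9}
$$

**Proposition 1 (exact identity).** Every real eigenfunction $\psi$ of $H_t$ satisfies

$$
\langle\partial_tV_t(r_{12})\rangle
=-2\int\sum_{\alpha,\beta}\partial_\alpha v_\beta\,\mathcal D_\alpha\psi\,\mathcal D_\beta\psi
+\langle\mathbf v\cdot\nabla_r(U_0+U_1)\rangle+\langle\mathcal R\rangle .
\tag{10}
$$

*Proof.* The operator $\mathcal A=\mathbf v\cdot\nabla_r+\frac12\nabla\cdot\mathbf v$ is antisymmetric and commutes with $K$. Hence $\langle K\psi,\mathcal A\psi\rangle=\langle\psi,\mathcal A\psi\rangle=0$. The eigenvalue equation then gives

$$
\langle h\psi,\mathcal A\psi\rangle=-\langle(U_0+U_1)\psi,\mathcal A\psi\rangle
=\tfrac12\langle\mathbf v\cdot\nabla_r(U_0+U_1)\rangle .
\tag{11}
$$

Write $\psi=f\varphi$. Since $\nabla\cdot(f^2\mathbf v)=-2\eta f^2$, we have $\mathcal A\psi=f(\mathbf v\cdot\nabla\varphi-\eta\varphi)$. By (9), the left side of (11) equals

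$$
\int f^2\Big[\sum_{\alpha,\beta}\partial_\alpha v_\beta\,\partial_\alpha\varphi\,\partial_\beta\varphi
+\tfrac12\mathbf v\cdot\nabla|\nabla\varphi|^2-\eta|\nabla\varphi|^2-\varphi\,\nabla\eta\cdot\nabla\varphi\Big],
$$

where all derivatives act on $\mathbf r$. The second and third terms cancel after an integration by parts. The fourth equals

$$
\tfrac12\int\varphi^2\,\nabla\cdot(f^2\nabla\eta)=\tfrac12\langle\partial_tV_t-\mathcal R\rangle .
$$

Substitution into (11) gives (10). ∎

To estimate (10), we need an energy norm that is uniform in $\varepsilon$.

**Lemma 2.** There is an $M\lesssim1$ such that $\|\Psi\|_*^2=\langle\Psi,(H_t+M)\Psi\rangle$ satisfies

$$
\|Y^{1/2}\Psi\|+\|\mathbf 1_{r\le1}\mathcal D\Psi\|\lesssim\|\Psi\|_* .
$$

No permutation symmetry of $\Psi$ is required.

*Proof.* Put $\ln g=\chi\ln f$ and $F=\prod_{i<j}g(r_{ij})$. Integration by parts gives

$$
\tfrac12\|\nabla\Psi\|^2=\tfrac12\|\nabla\Psi-\Psi\nabla\ln F\|^2-\int\frac{\Delta F}{2F}\Psi^2,
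$$

with

$$
\frac{\Delta F}{2F}=\sum_{i<j}\frac{\Delta g}{g}(r_{ij})
+\sum_j\sum_{\substack{i<k\\ i,k\ne j}}\nabla_j\ln g(r_{ij})\cdot\nabla_j\ln g(r_{jk}).
$$

The difference $V_t-\Delta g/g$ vanishes outside $1\le r\le2$ and is uniformly bounded. Each cross term is $O(\varepsilon^{-2})$ and requires $r_{ij},r_{jk}<2$. By (W1), the cross terms sum to at most $W/2$ for small $\varepsilon$. Thus, for suitable $M$,

$$
\|\Psi\|_*^2\ge\tfrac12\|\nabla\Psi-\Psi\nabla\ln F\|^2+\tfrac12\|Y^{1/2}\Psi\|^2 .
$$

For $r\le1$, the difference $\nabla_r\ln F-\nabla\ln f$ is supported in the core, where it is $O(\varepsilon^{-1})\lesssim Y^{1/2}$. This gives the bound on $\mathcal D\Psi$. ∎

The next two inequalities supply the powers of $\varepsilon$.

**Lemma 3.** Let $\Psi(\mathbf r)$ be supported in $r\le1$. Then

$$
\int q^{1/2}\Psi^2\lesssim\varepsilon\int\big(\Psi^2+|\mathcal D\Psi|^2\big).
\tag{12}
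$$

If $\Psi$ is even, then also

$$
\int q\,|\mathcal D\Psi|^2\lesssim\int q\,r^2|h\Psi|^2 .
\tag{13}
$$

*Proof.* By density we may take $\Psi$ smooth. Write $\Psi=f\varphi$.

By (4), $m(r)=\int_0^rq^{1/2}u^2\lesssim\varepsilon u^2$. Along each ray,

$$
\int q^{1/2}u^2\varphi^2\,dr=-2\int m\,\varphi\,\partial_r\varphi\,dr\lesssim\varepsilon\int u^2|\varphi\,\partial_r\varphi|\,dr .
$$

This proves (12).

For (13), put $\Phi=h\Psi/f=-f^{-2}\nabla\cdot(f^2\nabla\varphi)$. Both sides split into an $s$-wave part and a part with angular momenta $l\ge2$.

In the $s$ wave, $J=u^2\varphi'$ satisfies $J'=-u^2\Phi$ and $J=O(r^3)$ at the origin. By (4), $P(r)=\int_r^1q/u^2\lesssim rq/u^2$. Therefore

$$
\int\frac{qJ^2}{u^2}\,dr=2\int PJJ'\,dr
\lesssim\Big(\int\frac{qJ^2}{u^2}\,dr\Big)^{1/2}\Big(\int qr^2u^2\Phi^2\,dr\Big)^{1/2},
$$

which is (13) for this part.

For $l\ge2$, use

$$
\int f^2q|\nabla\varphi|^2=\int f^2q\,\varphi\Phi-\int f^2q'\varphi\,\partial_r\varphi .
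$$

On every sphere,

$$
\int|\nabla\varphi|^2\ge\int\Big[(\partial_r\varphi)^2+\frac{6\varphi^2}{r^2}\Big]\ge2\sqrt6\int\frac{|\varphi\,\partial_r\varphi|}{r}.
$$

Since $|q'|\le4q/r$, the term containing $q'$ is at most $2/\sqrt6<1$ times the left side and can be absorbed. The Cauchy–Schwarz inequality and $\int\varphi^2/r^2\le\frac16\int|\nabla\varphi|^2$ on spheres then give (13). ∎

## 3 Results

**Theorem.** Fix $A\ge2$, $c_0$ and $E_{\max}$. There are constants $C$ and $\varepsilon_0>0$, and an absolute exponent $p$, with the following property. Let $\varepsilon\le\varepsilon_0$ and $0\le\Omega\le1$. Let $w$ satisfy (W1) and (W2). Let $V^{(0)}$ and $V^{(1)}$ satisfy (V1) and (V2) and have the same scattering length and effective range. Then, for every $n$,

$$
\big|\min(E_n^{(0)},E_{\max})-\min(E_n^{(1)},E_{\max})\big|\le C\gamma^p\varepsilon^3 .
\tag{14}
$$

With units restored, the error is of order $(\hbar^2/mR^2)(\varepsilon/R)^3$. The bound is uniform in $a$ and includes the unitary limit, so its expansion parameter is $\varepsilon/R$ rather than $r_e/a$. It assumes neither a spectral gap nor nondegenerate levels.

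### 3.1 Two-atom system

The dimer shows that the exponent in (14) cannot be raised. Fix $4\le a<\infty$ and take $r_e=\varepsilon$.

The Eckart–Bargmann potential [24] decays exponentially and satisfies $k\cot\delta=-1/a+r_ek^2/2$ exactly. For a square well of radius $b$ and interior momentum $k_{\rm in}$,

$$
k\cot\delta=\frac{k_{\rm in}\cot k_{\rm in}b+k\tan kb}{1-(k_{\rm in}/k)\cot k_{\rm in}b\,\tan kb}.
$$

Expanding near the first resonance, where $k_{\rm in}^2=\pi^2/4b^2+k^2$, gives for bounded $k$

$$
k\cot\delta=-\frac1a+\frac{r_e}2k^2+\Big(\frac1{12}-\frac1{2\pi^2}\Big)r_e^3k^4+O(\varepsilon^4).
$$

Both potentials satisfy (V1) and (V2). The dimer pole solves $k\cot\delta=-\kappa$ at $k=i\kappa$, and $B_2=\kappa^2$. Hence

$$
B_2^{\rm Bargmann}-B_2^{\rm well}=\Big(\frac16-\frac1{\pi^2}\Big)\frac{r_e^3}{a^5}+O(\varepsilon^4).
$$

### 3.2 Larger clusters

We now prove the theorem. Take $\Omega>0$, and let $\psi$ be a normalized real bosonic eigenfunction of $H_t$ with energy $E\le E_{\max}$. We use the localization identity

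$$
\langle\xi\Psi,(H_t-E)\xi\Psi\rangle=\langle\xi^2\Psi,(H_t-E)\Psi\rangle+\tfrac12\big\||\nabla\xi|\Psi\big\|^2 .
\tag{15}
$$

**Step 1: moments of the barrier.** Take $\xi=Y^k$ with $0\le k\le2$, and $\Psi=\psi$. Equation (8), Hölder's inequality and Lemma 2 give

$$
\|Y^k\psi\|_*^2\lesssim\int Y^{2k+1/2}\psi^2
\le\Big(\int Y^{2k+1}\psi^2\Big)^{\alpha}\lesssim\|Y^k\psi\|_*^{2\alpha},
\qquad\alpha=\frac{4k+1}{4k+2}<1 .
$$

Thus $\|Y^k\psi\|_*\lesssim1$. Since $Y^k\mathcal D\psi=\mathcal D(Y^k\psi)-\psi\nabla_rY^k$, we obtain

$$
\|Y^{k+1/2}\psi\|+\|\mathbf 1_{r\le1}Y^k\mathcal D\psi\|\lesssim1 .
\tag{16}
$$

**Step 2: the energy of $h\psi$.** Let $y_k=|\mathbf x_k-(\mathbf x_1+\mathbf x_2)/2|$. Choose a smooth $0\le\vartheta\le1$ that vanishes for $y\le3$ and equals $1$ for $y\ge4$. Put

$$
\Theta(z)=\prod_{k\ge3}\vartheta(y_k),\qquad \zeta=\chi(2r)\,\Theta .
$$

Near the support of $\zeta$, all $r_{1k}$ and $r_{2k}$ exceed $2$, so $U_1=0$. Because $h$ commutes with $K$, the function $\Psi=h\psi$ satisfies there

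$$
(H_t-E)\Psi=G,\qquad G=(\Delta_rU_0)\psi+2\nabla_rU_0\cdot\nabla_r\psi .
$$

By (4), $r|\nabla_r\psi|\lesssim|\psi|+|\mathcal D\psi|$. By (8), it follows that $|G|\lesssim Y^{3/2}(|\psi|+|\mathcal D\psi|)$. Equation (16) then gives $\|\zeta G\|\lesssim1$.

Identity (15) with $\xi=\zeta^2$ yields

$$
\|\zeta^2\Psi\|_*^2\lesssim\|\zeta\Psi\|^2+1 .
$$

On the other hand, by (9) and Lemma 2,

$$
\|\zeta\Psi\|^2=\langle\zeta^2\Psi,h\psi\rangle\lesssim\|\zeta^2\Psi\|_*\,\|\psi\|_*\lesssim\|\zeta^2\Psi\|_* .
$$

Combining the two inequalities gives

$$
\|\zeta^2h\psi\|_*\lesssim1 .
\tag{17}
$$

**Step 3: the local gradient.** Bose symmetry makes $\psi$ even in $\mathbf r$. Apply (13) to $\chi(4r)\psi$ at fixed $z$, multiply by $\Theta^4$, and integrate over $z$. Derivatives of the cutoff are supported in $1/4\le r\le1/2$, where $q\lesssim\varepsilon^4$. Using also $qr^2\le\varepsilon^2q^{1/2}$, we find

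$$
\int_{r\le1/4}\Theta^4q\,|\mathcal D\psi|^2
\lesssim\varepsilon^2\int q^{1/2}|\zeta^2h\psi|^2+\varepsilon^4\lesssim\varepsilon^3 .
$$

The last step uses (12), Lemma 2 and (17).

The region with $r\le1/4$ and $\Theta\ne1$ lies in the core, where $1\le\varepsilon^3Y$. By (16), it also contributes $\lesssim\varepsilon^3$. Hence

$$
\int_{r\le1/4}q\,|\mathcal D\psi|^2\lesssim\varepsilon^3 .
\tag{18}
$$

**Step 4: the terms of the exact identity.** The field $\mathbf v$ is supported in $r\le1/4$. By (7) and (18), the first term of (10) is $\lesssim\varepsilon^3$.

For $U_0$, Eqs. (7) and (8) give

$$
|\langle\mathbf v\cdot\nabla_rU_0\rangle|
\lesssim\varepsilon^2\int q^{1/2}\big|\chi(4r)Y^{3/4}\psi\big|^2\lesssim\varepsilon^3,
$$

where we used (12) and (16).

For $U_1$, we return to the form $\langle\mathbf v\cdot\nabla_rU_1\rangle=-2\langle U_1\psi,\mathcal A\psi\rangle$. The integrand is supported in the core, where $|U_1|\lesssim\varepsilon^{-2}\le\varepsilon^4Y^2$. Moreover,

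$$
|\mathcal A\psi|=|\mathbf v\cdot\mathcal D\psi-\eta\psi|\lesssim|\mathcal D\psi|+|\psi| .
$$

By (16), this term is $\lesssim\varepsilon^4$. So is $\langle\mathcal R\rangle$, by (7). Altogether,

$$
|\langle\partial_tV_t(r_{12})\rangle|\lesssim\varepsilon^3 .
\tag{19}
$$

**Step 5: integration along the path.** The operators $H_t$ have compact resolvent and depend analytically on $t$ through a bounded perturbation. Their eigenvalues and eigenfunctions can therefore be arranged in analytic branches [25, Ch. VII]. Each $E_n(t)$ is Lipschitz and, for almost every $t$,

$$
\frac{dE_n}{dt}=\binom A2\langle\partial_tV_t(r_{12})\rangle
$$

for an eigenfunction with energy $E_n(t)$. By (19), the derivative of $\min(E_n(t),E_{\max})$ is $\lesssim\varepsilon^3$ in absolute value. We integrate over $0\le t\le1$ and restore the tails of the endpoint potentials, which costs $O(\varepsilon^4)$. This proves (14) for $\Omega>0$.

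All constants are independent of $\Omega$. As $\Omega\downarrow0$, each min–max value decreases to its free-space value, because smooth compactly supported functions are a form core. Hence (14) also holds for $\Omega=0$. ∎

### 3.3 Excited-state separation energies

In free space, let $B_A=-E_1$ and $B_A^*=-E_2$, and define $S_A^*=B_A^*-B_{A-1}$ as in Ref. [13]. Let $\delta_\varepsilon=C\gamma^p\varepsilon^3$, with the largest of the constants for clusters of up to $A$ atoms.

**Corollary.** Under the hypotheses of the theorem,

$$
\big|S_A^{*(0)}-S_A^{*(1)}\big|\le2\delta_\varepsilon .
$$

If the $n$th level lies more than $2\delta_\varepsilon$ below the continuum in one theory, it is bound in the other.

*Proof.* Apply (14) to $A$ and $A-1$. The continuum threshold equals $\sup_nE_n$, so it also moves by at most $\delta_\varepsilon$. ∎

The relative error of a shallow separation energy therefore tends to zero whenever $S_A^*\gg\gamma^p\varepsilon^3$. A second-order estimate would require $S_A^*\gg\varepsilon^2$.

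The theorem also covers the extraction of cluster–cluster phase shifts from trapped levels [13,26]. That method sets

$$
k\cot\delta=\sqrt\Omega\,\mathcal F(e),\qquad e=(E_A-E_B-E_C)/\Omega,
$$

where $B$ and $C$ are the two clusters and $\mathcal F$ is proportional to a ratio of Gamma functions. The two theories give values of $e$ that differ by at most $3\delta_\varepsilon/\Omega$. If both values lie in a fixed compact interval free of poles of $\mathcal F$, the extracted values of $k\cot\delta$ differ by $O(\delta_\varepsilon/\sqrt\Omega)$.

### 3.4 Operators omitted for helium

The proof of Proposition 1 uses neither a small parameter nor the barrier. It requires only $f>0$ and $V_t=\Delta f/f$ on the support of $v$, so the cutoff radii in (6) may be chosen anywhere inside the first node of the zero-energy solutions.

We can therefore connect the Hamiltonian of Ref. [13] to (arbitrarily slightly smoothed) LM2M2. Use (3) inside the node, interpolate the potentials smoothly outside it, and replace $W$ by $(1-t)W$. Then $dE/dt$ equals $\binom A2$ times the right side of (10), minus $\langle W\rangle$. The difference between the two theories is thus generated exactly by four terms:

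1. **A pair operator quadratic in $\mathcal D\psi$.** It vanishes on the zero-energy solution.
2. **An induced three-body force.** For each pair and spectator it is
$$
U_{\rm ind}=\tfrac12\,\mathbf v(\mathbf r_{12})\cdot\big[\nabla V_t(\mathbf x_1-\mathbf x_3)-\nabla V_t(\mathbf x_2-\mathbf x_3)\big].
$$
3. **Terms derived from the fitted three-body force.** These are $-W$ and, for each pair, $(1-t)\,\mathbf v\cdot\nabla_rW$. The latter has three- and four-body parts.
4. **The remainder $\mathcal R$.** It lives where the transport is cut off and beyond.

The force $U_{\rm ind}$ is fixed by the two pair potentials and has no adjustable coupling. Its integral over $\mathbf x_3$ vanishes, so it cannot equal a Gaussian three-body force for any $D_0\neq0$ and $\Lambda_3$. This is consistent with the use of two compensating three-body terms in Ref. [11].

## 4 Conclusion

We have proved that the finite-cutoff replacement of a resonant pair potential is accurate through second order in the range, for every particle number, when a common three-body barrier suppresses triple collisions. The third-order bound is optimal and applies to ground states, excited states, separation energies and trapped spectra. It holds even when one potential is a purely attractive Gaussian and the other has a strong core and a van der Waals tail.

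No new many-body force is needed at these orders. This does not conflict with the counterterms of Refs. [4,8], where the three-body regulator is removed with the cutoff. Here the barrier has a fixed size and is part of the input.

The result has three limitations. The constant in (14) is not evaluated and depends on $A$. The bound is absolute, so it gives no relative accuracy for separation energies below $\delta_\varepsilon$. Most importantly, LM2M2 has no separate three-body barrier, and the repulsion fitted in Ref. [13] does not satisfy (W1). The theorem therefore does not bound or remove the numerical discrepancy in the helium tetramer.

For that system, the exact identity of Sec. 3.4 specifies the operators that make up the discrepancy. Evaluating them along the interpolation would determine how much each contributes to $S_4^*$.
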